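\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\inv}{inv}

\title{Warm-Starting All-Pairs Shortest Paths\\ at the Speed of Fredman's Decision Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polak and Schmidt showed that a predicted certificate speeds up All-Pairs Shortest Paths (APSP) to time $O(n^{2.83})$, plus $O(n)$ per unit of error. Their algorithm needs fast matrix multiplication, its error measure depends on its own intermediate output, and the best certificate for a set of samples is NP-hard to find.

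We give a Las Vegas algorithm for real-weighted APSP that runs in time $\Ot(n^{2.5}+\eta n)$ and uses no matrix multiplication. Its prediction is a preprocessed matrix, such as the distance matrix of the previous instance. The error $\eta\le n^2$ is a new, purely ordinal measure. It is at most the square root of the number of comparisons between two detours that the prediction gets wrong. Every edge weight may change, and the algorithm prepares its own output as the next prediction at no extra cost.

The term $\eta n$ is optimal for combinatorial algorithms under the Boolean matrix multiplication conjecture. Learning needs only one sample: for every distribution, a random instance is a prediction whose expected error is at most twice the optimum. The same running time holds for weighted parsing with any fixed context-free grammar.
\end{abstract}

\section{Introduction}

All-Pairs Shortest Paths (APSP) is the task of finding all distances in a directed $n$-vertex graph with edge weights. For decades its cubic running time was improved only by subpolynomial factors. Alman and Vassilevska Williams~\cite{AV26} recently gave the first truly subcubic algorithms, and further improvements followed~\cite{SY26,BZ26}, including time $O(n^{2.993})$ for real weights~\cite{BZ26}. These algorithms rest on fast matrix multiplication, and their exponents are close to~$3$.

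Much more can be saved when an instance resembles one that has already been solved. Polak and Schmidt~\cite{PS26} were the first to study APSP in this \emph{warm-start} setting. Their prediction lists, for every pair of vertices, about $n^{0.83}$ good intermediate vertices. They check the lists with dominance products, following Chan, Vassilevska Williams, and Xu~\cite{CWX23}. The running time is $O(n^{2.83})$, plus $O(n)$ for each pair whose distance they fail to compute or to verify. They point out three drawbacks. Fast matrix multiplication stands in the way of an implementation. The error is defined through distance estimates that the algorithm itself produces. Finally, learning an optimal prediction is NP-hard, and they leave its approximability open. This suggests the following question.

\begin{center}\itshape
Is the previous instance already a good enough prediction,\\ even for an algorithm that only adds, subtracts, and compares?
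\end{center}

\paragraph{When are two instances close?}
Fix a source $u$ and a target $v$, and rank all vertices $w$ by the length of the best route from $u$ to $v$ through $w$. We regard two instances as close when these rankings mostly agree, whatever the numbers behind them. Counting inversions is the usual way to compare rankings, and errors of this ordinal kind are also used for sorting with predictions~\cite{BC23}. Our setting differs from dynamic algorithms with predicted updates~\cite{BFNP24,HSSY24}, because all weights may change at once.

\paragraph{Does the prediction have to be verified?}
An algorithm that receives an arbitrary certificate together with its input is a nondeterministic algorithm. The known ones for APSP take time $\Ot(n^{(3+\omega)/2})$ for polynomially bounded integer weights and $\Ot(n^{(6+\omega)/3})$ for real weights~\cite{CGIMPS16,CWX23}. With the matrix multiplication exponent $\omega\le 9/4$~\cite{OpenAI26}, the exponents are $2.625$ and $2.75$.

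A warm-start algorithm has an advantage that these bounds ignore: it sees the prediction before it sees the input. It can compute the predicted rankings itself, and later it only has to find out \emph{what changed}. We show that this is easier. The resulting exponent $2.5$ is that of Fredman's decision tree for the min-plus product~\cite{Fredman76}, but we attain it as an actual running time.

\subsection{Our contribution}

\paragraph{Prediction.}
For a graph $G$ on the vertex set $V$, let $D_G[u,v]$ be the least weight of a walk from $u$ to $v$ with at least one edge. Off the diagonal, this is the distance. A \textbf{\emph{prediction}} is any matrix $P\in(\mathbb R\cup\{\infty\})^{V\times V}$. It need not be the distance matrix of a graph.

\paragraph{Error definition.}
A \textbf{\emph{route}} is a triple $(u,w,v)\in V^3$. Its \textbf{\emph{legs}} are the pairs $(u,w)$ and $(w,v)$, and its length in a matrix $M$ is
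\[ M(u,w,v):=M[u,w]+M[w,v]. \]
A \textbf{\emph{contest}} is an unordered pair of routes $(u,w,v)$ and $(u,w',v)$ with $w\ne w'$. Its outcome in $M$ says which of the two is shorter, or that they tie. Two infinite lengths tie. A contest is an \textbf{\emph{inversion}} between $M$ and $M'$ if it has different outcomes in the two matrices.

For $X\subseteq V^2$, let $\inv_X(M,M')$ be the number of inversions that have no leg in $X$. The \textbf{\emph{prediction error}} is
\[ \eta(M,M'):=\min_{X\subseteq V^2}\Bigl(|X|+\sqrt{\inv_X(M,M')}\Bigr). \]
Thus we may write off any entries at unit cost each, and we pay the square root of the inversions that remain. In particular:
\begin{itemize}
\item $\eta$ is at most the number of entries in which the matrices differ. So $\eta\le n^2$, and our convention for the diagonal affects $\eta$ by at most $n$.
\item If an $\varepsilon$-fraction of all contests are inversions, then $\eta\le\sqrt{\varepsilon}\,n^2$.
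\item Magnitudes play no role. For example, $\eta$ is unchanged if the weights are scaled by a positive factor or shifted by vertex potentials.
\end{itemize}

\begin{theorem}\label{thm:main}
There is a randomized data structure that preprocesses a prediction $P$ in time $O(n^3)$. Then, given a directed $n$-vertex graph $G$ with real weights in which every cycle has positive weight, it computes $D_G$ in expected time
\[ \Ot\bigl(n^{2.5}+\eta(P,D_G)\cdot n\bigr). \]
The output is always correct, and the running time is always $\Ot(n^3)$. Within the same time, the data structure replaces its prediction by $D_G$.
\end{theorem}

The algorithm knows neither $\eta$ nor the set $X$. If an $\varepsilon$-fraction of the contests change, it takes time $\Ot(n^{2.5}+\sqrt\varepsilon\,n^3)$. This is truly subcubic for every polynomially small $\varepsilon$. Since the output becomes the next prediction, a sequence of instances pays for preprocessing only once.

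The dependence on the error cannot be improved by combinatorial means. The combinatorial Boolean matrix multiplication (BMM) conjecture says that no combinatorial algorithm multiplies two Boolean matrices in truly subcubic time~\cite{VWW18}; see~\cite{CLW26} for a recent upper bound. The word ``combinatorial'' is informal, so we state our result as a reduction.

\begin{theorem}\label{thm:lower}
Let $1<\gamma\le2$ and $\varepsilon>0$. Suppose that an algorithm, after preprocessing the prediction in polynomial time, solves APSP in expected time $O(n^{1+\gamma-\varepsilon})$ whenever $\eta\le n^\gamma$. Then, for some $\delta>0$, two $N\times N$ Boolean matrices can be multiplied in expected time $O(N^{3-\delta})$ using only calls to this algorithm and elementary bookkeeping. This holds even if the algorithm handles only acyclic graphs with weights $1$ and $2$.
\end{theorem}

So, under the conjecture, the exponent in Theorem~\ref{thm:main} is optimal for combinatorial algorithms in the whole range $n^{1.5}\le\eta\le n^2$.

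Polak and Schmidt view APSP as a first step towards other problems that are at least as hard. Theorem~\ref{thm:parsing} extends our bound to weighted parsing with any fixed grammar. This covers the min-plus product and most likely parses in stochastic grammars. RNA folding and language edit distance also reduce to weighted parsing~\cite{BGSV19}.

\paragraph{Comparison with Polak and Schmidt.}
Neither error measure dominates the other. Take a graph with three layers. If one poorly ranked middle vertex becomes the best choice for all pairs, then their error is $\Theta(n^2)$ and ours is at most $n$. If instead the worse half of every ranking is reshuffled, their lists stay valid while our error can be $\Theta(n^2)$. We also need cubic preprocessing and space, whereas they take their smaller certificate as given. On a single instance, interleaving the two algorithms gives the better of the two running times.

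\paragraph{Algorithm outline.}
Fredman's trick~\cite{Fredman76} rewrites the comparison $M(u,w',v)\le M(u,w,v)$ as
\begin{equation}\label{eq:fredman}
M[u,w']-M[u,w]\le M[w,v]-M[w',v].
\end{equation}
For fixed $w$ and $w'$, one sorted list of $2n$ numbers therefore determines $n^2$ outcomes. Fredman splits $V$ into blocks of size $d$ and sorts these lists within each block. The comparisons cost only $\Ot(n^2d)$, but no comparably fast way is known to read off the $n^3/d$ winners of the blocks.

In Stage~1 we compute these winners for the prediction and store them in tournament trees. The blocks are random, so only a $d/n$ fraction of the inversions, in expectation, fall inside a block. Listing those inversions and trying the stored winners costs about $n^2d+n^3/d+\inv_\emptyset\cdot d/n$. The best $d\le\sqrt n$ gives $n^{2.5}+n\sqrt{\inv_\emptyset}$.

The main obstacle is that the new lists consist of \emph{distances}, which are what we want to compute. Using estimates instead could create inversions that $\eta$ does not count. In Stage~2 we settle the distances in increasing order, as in Knuth's generalization of Dijkstra's algorithm~\cite{Knuth77}. We detect each relevant inversion before it matters, possibly while two of its four legs are still unknown, and we never report a false one. An entry that takes part in $n$ reports is handled by brute force from then on. This rule, borrowed from the pricing method for vertex cover~\cite{BE81}, lets us compete with the best set $X$.

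In Stage~3 we repair the tournaments, in the spirit of kinetic data structures~\cite{BGH99}. The right block size is found by halving.

\subsection{Learnability}

Our error is a pseudometric, which makes learning simple.

\begin{lemma}\label{lem:metric}
The function $\eta$ is symmetric, and $\eta(M,M'')\le\eta(M,M')+\eta(M',M'')$.
\end{lemma}
\begin{proof}
Symmetry is clear. An inversion between $M$ and $M''$ is an inversion between $M$ and $M'$ or between $M'$ and $M''$. Hence $\inv_{X\cup X'}(M,M'')\le\inv_X(M,M')+\inv_{X'}(M',M'')$ for all $X,X'$. Now use $\sqrt{a+b}\le\sqrt a+\sqrt b$.
\end{proof}

\begin{corollary}\label{cor:learn}
Consider graphs on $V$ in which every cycle has positive weight.
\begin{enumerate}
\item Let $G'$ and $G$ be independent samples from any distribution, and let $\mathrm{OPT}=\inf_P\mathbb E\,\eta(P,D_G)$. Then $\mathbb E\,\eta(D_{G'},D_G)\le2\,\mathrm{OPT}$. So, after training on one sample, APSP takes expected time $\Ot(n^{2.5}+\mathrm{OPT}\cdot n)$.
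\item Graphs $G_1,\dots,G_T$ that arrive online can be solved in expected total time
\[ \Ot\Bigl(n^3+Tn^{2.5}+n\sum_{t=1}^T\eta(P_t,D_{G_t})+n\sum_{t=2}^T\eta(P_{t-1},P_t)\Bigr), \]
simultaneously for all sequences of matrices $P_1,\dots,P_T$. The algorithm is not given these matrices.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, take expectations in $\eta(D_{G'},D_G)\le\eta(P,D_{G'})+\eta(P,D_G)$. For the second, solve $G_1$ from scratch and use each output as the next prediction. Then bound $\eta(D_{G_{t-1}},D_{G_t})$ by passing through $P_{t-1}$ and $P_t$.
\end{proof}

The first argument is standard in rank aggregation~\cite{ACN08}, and the benchmark in the second claim follows Blum and Srinivas~\cite{BS25}. The two open problems of~\cite{PS26} ask for a cleaner error and for approximate learning. We obtain both by changing the prediction model. We do not settle them for the certificates of~\cite{PS26}.

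\subsection{Open problems}

Theorem~\ref{thm:lower} does not explain the additive term $n^{2.5}$. Linear decision trees can do much better than Fredman's~\cite{KLM19}, but we do not know how to make their inferences tolerate errors.

\begin{open}
Can APSP be warm-started in time $\Ot(n^2+\eta n)$?
\end{open}

Our tournaments store one entry for every pair and every block.

\begin{open}
Can Theorem~\ref{thm:main} be achieved in truly subcubic space?
\end{open}

\subsection{Notation and preliminaries}

The notation $\Ot$ hides polylogarithmic factors. Let $W[u,v]$ be the weight of the edge $(u,v)$ in $G$, or $\infty$ if there is no such edge. We write $D$ for $D_G$. Splitting a walk at an interior vertex gives
\begin{equation}\label{eq:bellman}
D[u,v]=\min\Bigl\{W[u,v],\ \min_{w\in V}D(u,w,v)\Bigr\}.
\end{equation}
Until Section~\ref{sec:negative}, all weights are positive, and so all entries of $D$ are positive. Weights are accessed only by additions, subtractions, and comparisons, at unit cost.

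Running times assume that $G$ is independent of the random choices made in preprocessing. The graph may depend on earlier outputs, since distance matrices are unique. We use balanced search trees and meldable heaps with $O(\log n)$ time per operation.

\subsection{Organization}

Sections~\ref{sec:one}, \ref{sec:two}, and~\ref{sec:three} present the three stages and prove Theorem~\ref{thm:main} for positive weights. Section~\ref{sec:negative} removes that restriction. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:parsing} treats parsing.

\section{Stage 1: Preprocessing the prediction}\label{sec:one}

Arrange $V$ in a uniformly random order. Let $d_{\max}$ be the largest power of two that is at most $\sqrt n$. For each power of two $d\le d_{\max}$, cut the order into consecutive \textbf{\emph{$d$-blocks}} of $d$ vertices, where the last block may be smaller. Every $2d$-block is a union of at most two $d$-blocks, which we call its children. Two distinct vertices share a $d$-block with probability at most $(d-1)/(n-1)\le d/n$.

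For all $u,v\in V$ and every block $B$, we store a vertex $T[u,v,B]\in B$ that minimizes $P(u,w,v)$ over $w\in B$. Ties are broken arbitrarily. We call these entries the \textbf{\emph{tournaments}} for $P$. Each entry can be computed from those of the children with one comparison, so all of them take time $O(n^3)$. The data structure consists of the order, the matrix $P$, and the tournaments.

We also need a compact description of the predicted outcomes. It is a standard consequence of Fredman's trick.

\begin{lemma}\label{lem:rect}
For distinct $w,w'\in V$, the set $\{(u,v):P(u,w',v)\le P(u,w,v)\}$ can be partitioned, in time $O(n\log n)$, into rectangles $I\times J$ such that each vertex belongs to $O(\log n)$ of the sets $I$ and $J$.
\end{lemma}
\begin{proof}
Divide the rows $u$ into four classes according to which of $P[u,w]$ and $P[u,w']$ are finite. Divide the columns $v$ in the same way using $P[w,v]$ and $P[w',v]$. Consider the product of a row class and a column class. If some of the four values is infinite there, then one route is infinite throughout the product, and the other is finite throughout or infinite throughout. So the product lies entirely inside or entirely outside our set.

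In the remaining product all four values are finite. Give each row the left side of~\eqref{eq:fredman} as its key, and each column the right side, with $M=P$. Sort rows and columns together, putting rows first in case of a tie. A pair belongs to our set exactly when its row precedes its column. Build a balanced binary tree on the sorted list. For each inner node, output the rows of its left subtree times the columns of its right subtree.
\end{proof}

\section{Stage 2: Computing the distances}\label{sec:two}

Fix a block size $d\le d_{\max}$. Let $\inv_X^d$ be the number of inversions between $P$ and $D$ that have no leg in $X$ and whose two middle vertices share a $d$-block. The algorithm of this section issues \emph{reports}, and their number controls its running time.

\begin{lemma}\label{lem:attempt}
Given $G$ and the tournaments for $P$, Algorithm~\ref{alg:attempt} computes $D$. At any point of its execution, if it has issued $R$ reports, then
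\begin{enumerate}
\item it has spent $O\bigl((n^3/d)\log^2n+R\log n\bigr)$ time, and
\item $R\le n|X|+3\inv_X^d$ for every $X\subseteq V^2$.
\end{enumerate}
\end{lemma}

We first describe the algorithm and then prove the lemma.

\paragraph{Settled pairs and active routes.}
We keep tentative values $Y[u,v]$, initially $W[u,v]$. A global priority queue $Q$ contains every unsettled pair, with key $Y[u,v]$. It also contains \emph{probes}, defined below. A pair is \textbf{\emph{settled}} when it is extracted from $Q$, and its value is frozen from then on.

Only some routes are used for relaxations. To \textbf{\emph{activate}} a route $(u,w,v)$, we attach it to its two legs. As soon as both are settled, which may be immediately, we set $Y[u,v]\gets\min\{Y[u,v],Y(u,w,v)\}$ if $(u,v)$ is still unsettled. A route stays active once it has been activated.

\paragraph{Marks and leaders.}
Some pairs will be \textbf{\emph{marked}}. Marks are permanent during the execution. A route is \textbf{\emph{tainted}} if one of its legs is marked, and we activate every route when it becomes tainted.

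For $u,v\in V$ and a $d$-block $B$, the \textbf{\emph{leader}} is an untainted route $(u,w,v)$ with $w\in B$ that is shortest in $P$, if an untainted route exists. Initially it is given by $T[u,v,B]$. When a route becomes tainted, we delete its leaf from the tournament and recompute the $O(\log n)$ entries above it, up to the $d$-block, using $P$. We activate all initial leaders and the new leader after each deletion.

\paragraph{Duels and reports.}
Apply Lemma~\ref{lem:rect} to every ordered pair $(w,w')$ of distinct vertices in a common $d$-block. Each resulting tuple $(w,w',I,J)$ is a \textbf{\emph{duel}}. For $(u,v)\in I\times J$, the prediction says that $w'$ is at least as good as $w$. The duel looks for pairs where $w$ is in fact strictly better.

A row $u\in I$ is \textbf{\emph{alive}} if $(u,w)$ and $(u,w')$ are both unmarked. A column $v\in J$ is alive if $(w,v)$ and $(w',v)$ are both unmarked. A duel may \textbf{\emph{report}} a pair $(u,v)$ whose row and column are alive. A report activates $(u,w,v)$ and increments a counter for each of the at most four distinct legs of the contest. A pair whose counter reaches $n$ is marked at once. This taints at most $2n$ routes and kills the rows and columns that contain the pair.

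Each duel has three detectors that issue reports.

\paragraph{The sorted lists.}
A row is \emph{complete} when $(u,w)$ and $(u,w')$ are both settled. Its key is then $Y[u,w']-Y[u,w]$. A column is complete when $(w,v)$ and $(w',v)$ are both settled, and its key is $Y[w,v]-Y[w',v]$. We have $Y(u,w,v)<Y(u,w',v)$ exactly when the column key is smaller than the row key.

We keep the live complete rows in one search tree and the live complete columns in another. When a live row becomes complete, we insert it. We then report it with every column of smaller key in the other tree, stopping early only if the row dies. Columns are treated symmetrically. If a row and a column become complete together, we process them one after the other.

\paragraph{The row scanner.}
This detector covers the case that $(u,w')$ is not settled in time. It keeps a list $L$ of the live columns $v$ for which $(w,v)$ is settled, in order of settlement, followed by a sentinel. Each element of $L$ owns a meldable heap of rows, where row $u$ has key $Y[u,w]$. We update $L$ as follows.
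\begin{itemize}
\item When $(u,w)$ is settled, row $u$ enters the heap of the first element of $L$.
\item A new column is inserted just before the sentinel and takes over the sentinel's heap. The sentinel gets an empty heap.
\item A column that dies is removed, and its heap is melded into that of its successor.
\end{itemize}
Every column $v$ of $L$ with a nonempty heap has one \textbf{\emph{probe}} in $Q$. Its key is $Y(u,w,v)$, where $u$ is the minimum of the heap. To \emph{serve} the probe, we remove $u$ from the heap. If $u$ is dead or $(u,w')$ is settled, we discard $u$ from this scanner for good. Otherwise we move $u$ to the heap of the successor of $v$ and then report $(u,v)$.

Each of these operations changes $O(1)$ probes, and each preserves the following property.
\begin{quote}
$(\ast)$ If $(u,w)$ is settled and $u$ has not been discarded, then $u$ lies in exactly one heap. It has been reported with every column that precedes the owner of that heap in $L$.
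\end{quote}

\paragraph{The column scanner.}
This is the same detector with rows and columns exchanged. Its list holds the live rows $u$ with $(u,w)$ settled. Its heaps hold columns $v$ with key $Y[w,v]$. When a probe is served, the column is discarded if it is dead or $(w',v)$ is settled.

\begin{algorithm}[t]
\caption{Stage 2 with block size $d$}\label{alg:attempt}
$Y\gets W$, and insert every pair into $Q$\;
build the duels and activate all leaders\;
\While{$Q$ contains an item with a finite key}{
  extract an item with minimum key\;
  \eIf{it is a pair}{
    settle it, and relax with the active routes that were waiting for it\;
    update the detectors of every row and column that contains it\;
  }{
    serve the probe\;
  }
}
\Return{$Y$}
\end{algorithm}

\begin{lemma}\label{lem:inv}
The following hold before every iteration of Algorithm~\ref{alg:attempt} and at termination. Let $t$ be the minimum key in $Q$, with $t=\infty$ if there is no finite key.
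\begin{enumerate}
\item[(i)] Every settled pair has $Y=D$, and the pairs were settled in nondecreasing order of $D$.
\item[(ii)] Let $(u,w,v)$ and $(u,w',v)$ be untainted routes with $w,w'$ in a common $d$-block. Suppose that both legs of $(u,w,v)$ are settled, and that
\[ P(u,w',v)\le P(u,w,v)\qquad\text{and}\qquad D(u,w,v)<\min\{t,\,D(u,w',v)\}. \]
Then $(u,w,v)$ is active.
\item[(iii)] Every unsettled pair has $D\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of iterations. Every finite value of $Y$ is the weight of a walk, so $Y\ge D$ throughout.

\emph{(i)} Consider a pair that was settled in an earlier iteration, with key $t'$. By (iii) for that iteration, $t'=Y\ge D\ge t'$. Every pair that is settled later was unsettled at that time, so it has $D\ge t'$.

\emph{(ii)} The pair $(u,v)$ lies in a duel for $(w,w')$. Its row and column are alive, and they always have been. If $(u,w')$ and $(w',v)$ are both settled, then the sorted lists reported $(u,v)$ when the later of the row and the column became complete.

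Otherwise, by symmetry, suppose that $(u,w')$ is unsettled. Then the row scanner has not discarded $u$, and $v$ is in $L$. If $(u,v)$ has not been reported, then by $(\ast)$ the heap containing $u$ is owned by $v$ or by an earlier column $v_0$. In the first case put $v_0=v$. By (i), $D[w,v_0]\le D[w,v]$. So the probe of $v_0$ has key at most $D(u,w,v)<t$, which contradicts the definition of $t$.

\emph{(iii)} Suppose not, and let $(u,v)$ be an unsettled pair with the smallest value $s=D[u,v]<t$. The pair is in $Q$, so $W[u,v]\ge Y[u,v]\ge t>s$. By~\eqref{eq:bellman}, some route $(u,w,v)$ has length $s$ in $D$.

Consider any route from $u$ to $v$ of length $s$. Entries of $D$ are positive, so both its legs have values below $s$. By the choice of $s$, they are settled. If the route were active, we would have $Y[u,v]\le s$. Hence no such route is active.

In particular, $(u,w,v)$ is untainted, so its $d$-block has a leader $(u,w',v)$. The leader is untainted and satisfies $P(u,w',v)\le P(u,w,v)$. It is active, so its length in $D$ is not $s$, and by~\eqref{eq:bellman} it exceeds $s$. Now (ii) shows that $(u,w,v)$ is active, a contradiction.
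\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
We treat the output, the reports, and the time in turn.

\medskip\noindent\textbf{Correctness.}
At termination $t=\infty$. By Lemma~\ref{lem:inv}, settled pairs have their correct values, and unsettled pairs have $Y=D=\infty$.

\medskip\noindent\textbf{Number of reports.}
A pair reported by a duel for $(w,w')$ satisfies $P(u,w',v)\le P(u,w,v)$. We claim that it also satisfies $D(u,w,v)<D(u,w',v)$, so the contest is an inversion. For the sorted lists this follows from Lemma~\ref{lem:inv}(i). The row scanner reports $(u,v)$ only when the minimum key is $t=D(u,w,v)<\infty$ and $(u,w')$ is unsettled. Then $D[u,w']\ge t$ by Lemma~\ref{lem:inv}(iii). Since $D[w',v]>0$, we get $D(u,w',v)>t$. The column scanner is symmetric.

The outcome in $D$ determines the order of $w$ and $w'$, and the rectangles for $(w,w')$ are disjoint. So an inversion can be reported by only one duel, and at most once by each of its three detectors. Thus at most $3\inv_X^d$ reports have no leg in $X$. Each pair is a leg in at most $n$ reports, since it is then marked. Thus at most $n|X|$ reports have a leg in $X$.

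\medskip\noindent\textbf{Running time.}
There are fewer than $nd$ ordered pairs $(w,w')$. So the duels have $O(n^2d\log n)$ rows and columns in total, and they are built in that much time. Each pair keeps a list of the rows and columns that contain it.

Each row or column is inserted into or permanently removed from the structures of its duel $O(1)$ times. Each further step of a scan, and each probe that does not discard, issues a report. Hence the detectors take $O((n^2d\log n+R)\log n)$ time.

There are $O(n^3/d)$ initial leaders. At most $4R/n$ pairs are marked, so at most $8R$ routes are tainted. Each tainted route causes one tournament deletion and at most two activations. Altogether there are
\begin{equation}\label{eq:active}
O(n^3/d+R)
\end{equation}
activations, and each activation or deletion costs $O(\log n)$. Finally, $n^2d\le n^3/d$ because $d\le\sqrt n$.
\end{proof}

\section{Stage 3: Updating the prediction}\label{sec:three}

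A completed run of Stage 2 has located every part of the small tournaments that needs repair.

\begin{lemma}\label{lem:update}
Suppose that Algorithm~\ref{alg:attempt} terminates with block size $d$ after $R$ reports. Then tournaments for $D$ can be obtained in additional time $O((n^3/d+R)\log n)$.
\end{lemma}
\begin{proof}
Process the block sizes $1,2,\dots,d$ in increasing order. For each active route $(u,w,v)$ and the block $B\ni w$ of the current size, recompute $T[u,v,B]$ from its children, using $D$. For a $1$-block this means restoring its only vertex. Afterwards, recompute all entries for the larger block sizes, again in increasing order.

\medskip\noindent\textbf{Running time.}
By~\eqref{eq:active}, the first step takes $O((n^3/d+R)\log n)$ time. The second step touches $O(n^3/d)$ entries.

\medskip\noindent\textbf{Correctness.}
It suffices to check an entry $T[u,v,B]=w'$ that is not recomputed. No route $(u,w,v)$ with $w\in B$ is active, so none is tainted. The entry was therefore never modified, and $w'$ minimizes the length in $P$ over $B$. Suppose that $D(u,w,v)<D(u,w',v)$ for some $w\in B$. The legs of $(u,w,v)$ are then finite, so they are settled at termination. Lemma~\ref{lem:inv}(ii) with $t=\infty$ shows that this route is active, a contradiction.
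\end{proof}

\begin{algorithm}[t]
\caption{The full algorithm}\label{alg:full}
\For{$d=d_{\max},\,d_{\max}/2,\dots,1$}{
  run Algorithm~\ref{alg:attempt}, aborting if it issues more than $n^3/d$ reports\;
  \eIf{it terminated}{
    update the tournaments by Lemma~\ref{lem:update}, set $P\gets D$, and \Return{$D$}\;
  }{
    undo all its changes, using a log\;
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for positive weights]
We run Algorithm~\ref{alg:full}.

\medskip\noindent\textbf{Correctness.}
For $d=1$ there are no duels and no reports, so some attempt terminates. By Lemmas~\ref{lem:attempt} and~\ref{lem:update}, it returns $D$ and leaves valid tournaments for $D$.

\medskip\noindent\textbf{Running time.}
The attempt with block size $d$, including its update or rollback, takes $O((n^3/d)\log^2n)$ time. This gives the worst-case bound. The first attempt costs $O(n^{2.5}\log^2n)$. We charge each later attempt to the aborted one before it. The total time is then $O(\log^2n)$ times
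\[ n^{2.5}+\sum_d \frac{n^3}{d}\cdot\mathbf 1[\text{the attempt with size $d$ aborts}]. \]

Let $X$ attain the minimum in $\eta(P,D)$, and put $K=\inv_X(P,D)$. Both are independent of the random order, so $\mathbb E\,\inv_X^d\le Kd/n$. If the attempt with size $d$ aborts, then $n^3/d<n|X|+3\inv_X^d$ by Lemma~\ref{lem:attempt}. The term for $d$ is therefore always at most $n|X|+\min\{n^3/d,\,3\inv_X^d\}$. Its expectation is at most
\[ n|X|+\min\Bigl\{\frac{n^3}{d},\,\frac{3Kd}{n}\Bigr\}\le n|X|+n\sqrt{3K}\le\sqrt3\,\eta n, \]
where we bounded the minimum by the geometric mean. There are $O(\log n)$ block sizes, so the expected time is $O(n^{2.5}\log^2n+\eta n\log^3n)$.

The analysis uses only that the tournaments are valid for the current prediction. It therefore applies again after each update.
\end{proof}

\section{Handling negative edge weights}\label{sec:negative}

Now let $G$ have real weights, with every cycle of positive weight. By Johnson's method~\cite{Johnson77}, one single-source computation gives a potential $\phi$ with $W[u,v]+\phi(u)-\phi(v)\ge0$ on all edges.

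For this computation we use the algorithm of Hair, Li, Li, and Zhang~\cite{HLLZ26}. It is a Las Vegas algorithm for single-source shortest paths with real weights, and it takes $m^{1+o(1)}$ time with high probability on graphs with $m$ edges. Restarting it after a timeout gives expected time $n^{2+o(1)}$. Running Bellman--Ford alongside keeps the worst case at $O(n^3)$.

Our algorithm needs strictly positive weights. The edges of reduced weight zero form an acyclic graph, since no cycle has weight zero. Let $\pi$ be a topological numbering of this graph. Give each edge $(u,v)$ the weight
\[ \bigl(W[u,v]+\phi(u)-\phi(v),\ \pi(v)-\pi(u)\bigr)\in\mathbb R\times\mathbb Z. \]
We add such weights coordinatewise and compare them lexicographically. They are all positive. Sections~\ref{sec:one}--\ref{sec:three} apply to them unchanged, since the proofs use only the laws of an ordered abelian group and never combine a value of $P$ with a value of $D$.

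The new weights shift all walks from $u$ to $v$ by the same amount. Hence every contest has the same outcome as in $D_G$, and the error is unchanged. We recover $D_G$ by removing the shifts, and the updated tournaments are valid for it. This completes the proof of Theorem~\ref{thm:main}.

\section{The dependence on the error is optimal}\label{sec:lower}

A small error still leaves room for an arbitrary thin matrix product, because a few intermediate vertices can be reordered freely.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be a parameter and $r=\lfloor m^{\gamma-1}\rfloor$. Given Boolean matrices $A$ and $B$ of sizes $m\times r$ and $r\times m$, build a graph with layers $V_1,V_2,V_3$ of sizes $m,r,m$. It has $n\le3m$ vertices. Include every edge from $V_1$ to $V_2$ and from $V_2$ to $V_3$. An edge has weight $1$ if the corresponding matrix entry is one, and weight $2$ otherwise. Then $(AB)[u,v]=1$ exactly when $D[u,v]=2$.

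Let $P$ be the matrix $D$ obtained when $A$ and $B$ are all ones. It depends only on $m$. In both $P$ and $D$, the finite routes are exactly those in $V_1\times V_2\times V_3$. Every inversion therefore consists of two such routes. Taking $X=\emptyset$ gives
\[ \eta(P,D)\le\sqrt{m^2\tbinom r2}\le mr\le n^\gamma. \]
After preprocessing $P$, one call thus computes $AB$ in expected time $O(m^{1+\gamma-\varepsilon}+m^2)$. We undo the call's changes to memory afterwards, at the same asymptotic cost.

Suppose that preprocessing takes time $O(m^c)$ with $c\ge3$, and choose $m=\lceil N^{1/c}\rceil$. An $N\times N$ Boolean product is an entrywise OR of $O(N^3/(m^2r))$ block products of the above shape. They all use the same prediction. The total expected time is
\[ O\bigl(N+N^3m^{-\varepsilon}+N^3/r\bigr)=O(N^{3-\delta}),\qquad \delta=\min\{\varepsilon,\gamma-1\}/c. \qedhere \]
\end{proof}

\section{Extension to weighted parsing}\label{sec:parsing}

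Fix finitely many nonterminals and rules $\rho\colon A\to BC$ with real costs $c_\rho\ge0$. The input has a matrix $W_A\in(0,\infty]^{V\times V}$ for each nonterminal $A$. A \emph{derivation} of the entry $(A,u,v)$ has one of two forms. It may be a leaf, of cost $W_A[u,v]$. Or it consists of a rule $\rho\colon A\to BC$, a vertex $w$, and derivations of $(B,u,w)$ and $(C,w,v)$, and it costs $c_\rho$ plus their costs.

We want the least cost $D_A[u,v]$ of a derivation of every entry. These minima exist because leaves have positive cost, and they satisfy
\begin{equation}\label{eq:grammar}
D_A[u,v]=\min\Bigl\{W_A[u,v],\ \min_{\rho\colon A\to BC}\ \min_{w\in V}\bigl(c_\rho+D_B[u,w]+D_C[w,v]\bigr)\Bigr\}.
\end{equation}
APSP is the case of a single rule $S\to SS$ of cost zero. To parse a string $s_1\cdots s_n$, take $V=\{0,\dots,n\}$, let $W_A[i-1,i]$ be the nonnegative cost of producing $s_i$ from $A$, and make all other entries infinite. Adding $1$ to these costs makes them positive and only adds $j-i$ to $D_A[i,j]$.

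A prediction has one matrix $P_A$ per nonterminal. A route is now a tuple $(\rho,u,w,v)$ with $\rho\colon A\to BC$. Its legs are $(B,u,w)$ and $(C,w,v)$, and its length is the sum of their values. A contest consists of two routes that differ only in $w$. We define $\eta$ as before, with $X$ ranging over sets of entries.

\begin{theorem}\label{thm:parsing}
For every fixed grammar, after preprocessing a prediction in time $O(n^3)$, all matrices $D_A$ can be computed by a Las Vegas algorithm in expected time $\Ot(n^{2.5}+\eta n)$. Within the same time, they become the new prediction.
\end{theorem}
\begin{proof}
Keep separate tournaments, leaders, and duels for each rule. In the duels for $A\to BC$, rows read the matrix of $B$ and columns read the matrix of $C$. Lemma~\ref{lem:rect} applies in this form as well. All entries share one queue $Q$, and each entry has one counter. An active route relaxes $Y_A[u,v]$ with its length plus $c_\rho$. The key of a probe remains the length of its route, without $c_\rho$.

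Only the proof of Lemma~\ref{lem:inv}(iii) changes. Let $(A,u,v)$ be an unsettled entry with the smallest value $s<t$. By~\eqref{eq:grammar}, some route $(\rho,u,w,v)$ has length $s-c_\rho$. Any route with the same $\rho,u,v$ and this length has both legs below $s$, so they are settled. No such route is active, since otherwise $Y_A[u,v]\le s$. So $(\rho,u,w,v)$ is untainted, and the leader of its block is strictly longer in $D$. Since $s-c_\rho<t$, part (ii) shows that $(\rho,u,w,v)$ is active, a contradiction.

All values are positive, so every report is again an inversion. Marking an entry taints $O(n)$ routes. The other counts grow by constant factors, and Section~\ref{sec:three} applies to each rule.
\end{proof}

\end{document}
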